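\documentclass{amsart}
\usepackage{amssymb}
\usepackage[matrix,arrow,curve]{xy}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\sgn}{\mathsf{sgn}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\rad}{\mathsf{Rad}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Syzygies of Descent Algebras]
{On the Syzygies of the Descent Algebras of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the minimal projective resolutions of the simple modules of Solomon's descent algebra in characteristic zero, in all homological degrees and all ranks. In types $A$ and $B$ we prove that the $i$th syzygies have length at most $i^2$, whatever the rank, and that length $i(i+1)/2$ occurs. For each $i$ they fall into finitely many families, and the $i$th Betti number for $\sym{n}$ has exact order $n^i$ times the number of partitions of $n$. In type $D_n$, on the other hand, every quiver presentation needs a relation all of whose terms have length at least $(n-6)/4$. It follows that the descent algebras of a class of finite Coxeter groups have relations of bounded length if and only if the components of type $D$ have bounded rank.
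\end{abstract}
\maketitle

\section{Introduction}\label{IntroductionSection}
Throughout this paper $k$ is a field of characteristic zero. To a finite Coxeter group $W$ Solomon \cite{solomon} attached the span $\Sigma(W)$ in $kW$ of the sums of the descent classes, and he proved that it is closed under multiplication. The simple modules of this {\em descent algebra} are one-dimensional, so it can be presented by a quiver with relations. Every arrow joins two classes of parabolic subgroups and changes the rank in the same direction \cite{pfeiffer,saliola}. Hence the quiver is acyclic and no path is longer than the rank of $W$.

A presentation is the beginning of a longer story. Let $S_\lambda$ be the simple module at the vertex $\lambda$. The dimension of $\Ext^i(S_\lambda,S_\mu)$ is the multiplicity of the projective cover of $S_\mu$ in the $i$th term of the minimal projective resolution of $S_\lambda$. It counts the arrows from $\lambda$ to $\mu$ when $i=1$ and the minimal relations when $i=2$ \cite{bongartz}. If it is not zero we say that there is an {\em $i$-syzygy} from $\lambda$ to $\mu$. The {\em length} of the syzygy is the greatest length of a path from $\lambda$ to $\mu$. Our aim is to decide for which Coxeter groups the syzygies can be bounded and described independently of the rank.

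The quiver of $\Sigma(\sym{n})$ goes back to Garsia and Reutenauer \cite{gr}; see also Schocker \cite{schocker}. Its vertices are the partitions of $n$. Saliola \cite{saliola} found the quiver in type $B_n$, where the vertices are the partitions of $0,1,\ldots,n$. Pfeiffer \cite{pfeiffer} gave an algorithm that produces a presentation for any one group, and he applied it to the exceptional and non-crystallographic types \cite{exceptional}.

Bishop and Pfeiffer \cite{bp} took up the relations for the whole family of symmetric groups. They conjectured that a few explicit families, all of length two or three, suffice for every $n$. They confirmed this for $n\le15$ by computing minimal projective resolutions. Bishop \cite{bishop} made a similar conjecture in type $B$. About higher syzygies little has been published. Saliola \cite{face} proved that the face algebra of the reflection arrangement is Koszul, so that its $i$-syzygies have length exactly $i$. The descent algebra is, up to reversing the product, its algebra of invariants, but the relations of length three show that Koszulity is lost on passing to invariants. Benson and Lim \cite{bensonlim} showed that the dimensions of the groups $\Ext^i(S_\lambda,S_\mu)$ are the same in large characteristic as in characteristic zero, without determining them.

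Our first result bounds all the syzygies in types $A$ and $B$. We write $B_n$ and $D_n$ for the Coxeter groups of these types.

\begin{theorem}\label{Bound}
Let $W$ be $\sym{n}$ or $B_n$ and let $i\ge1$. The length $d$ of an $i$-syzygy of $\Sigma(W)$ satisfies
\[i\le d\le i^2,\]
and $d<i^2$ if $W=\sym{n}$ and $i\ge2$. If $n\ge2i(i+1)$ then there is an $i$-syzygy of length $i(i+1)/2$.
\end{theorem}

Thus the greatest length of an $i$-syzygy grows quadratically in $i$. We do not know its exact value in general. The case $W=\sym{n}$, $i=2$ is the assertion about lengths in the conjecture of Bishop and Pfeiffer. We do not examine their particular list of relations, but we show that a finite list of families exists in every homological degree.

To make this precise, delete from two partitions $\lambda$ and $\mu$ their common parts, counted with multiplicity. Let $c_1\le\cdots\le c_r$ be what remains of $\lambda$ and $b_1\le\cdots\le b_s$ what remains of $\mu$. Put $b_J=\sum_{j\in J}b_j$ for nonempty $J\subseteq\{1,\ldots,s\}$. The {\em pattern} of $(\lambda,\mu)$ consists of $r$, $s$ and the list of those equations $b_J=b_{J'}$ and $b_J=c_l$ that hold. We write $\beta_i(n)=\sum_{\lambda,\mu}\dim\Ext^i(S_\lambda,S_\mu)$ for the $i$th Betti number and $\mathsf{p}(n)$ for the number of partitions of $n$.

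\begin{theorem}\label{Families}
Fix $i\ge1$ and one of the two series $\sym{n}$, $B_n$.
\begin{enumerate}
\item The dimension of $\Ext^i(S_\lambda,S_\mu)$ depends only on the pattern of $(\lambda,\mu)$ and not on $n$. It is zero for all but finitely many patterns.
\item The series $\sum_n\beta_i(n)z^n$ is a rational function times $\prod_{a\ge1}(1-z^a)^{-1}$.
\item For the symmetric groups, $\beta_i(n)/(n^i\,\mathsf{p}(n))$ lies between two positive constants for all large $n$.
\end{enumerate}
\end{theorem}

In type $D$ the bound on lengths fails already for the relations.

\begin{theorem}\label{TypeD}
For $n\ge11$ the quiver of $\Sigma(D_n)$ has vertices $\lambda,\mu$ such that $\Ext^2(S_\lambda,S_\mu)\ne0$ and every path from $\lambda$ to $\mu$ has length at least $(n-6)/4$.
\end{theorem}

\begin{corollary}\label{Classification}
The following conditions on a class of finite Coxeter groups are equivalent.
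\begin{enumerate}
\item Their descent algebras have quiver presentations with relations of bounded length.
\item There is a constant $C$ such that, for all $i$, all $i$-syzygies of their descent algebras have length at most $Ci^2$.
\item Their irreducible components of type $D$ have bounded rank.
\end{enumerate}
\end{corollary}

The paper is organized as follows. In \S\ref{WordSection} we define a product by substitution of Lie polynomials, and in \S\ref{FaceSection} we use it to construct the descent algebras of types $A$, $B$ and $D$. In \S\ref{DerivationSection} we express the syzygies in types $A$ and $B$ as the homology of a Lie algebra of derivations. We estimate this homology by eliminating one letter at a time. The difficulty is that each elimination leaves commutators behind, and splitting a commutator into its two halves increases the number of tensor factors without limit. The resolution in \S\ref{ResolutionSection}, taken from cyclic homology, creates a new factor only at the cost of a homological degree. This leads to Theorem~\ref{Bound} in \S\ref{BoundSection} and to Theorem~\ref{Families} in \S\ref{PatternSection}. We treat type $D$ in \S\ref{DSection} and close with examples in \S\ref{ExampleSection}.

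\section{Words, weights, and substitution}\label{WordSection}
Let $T$ be the free associative algebra on letters $x_1,x_2,\ldots$, let $V$ be the span of the letters, and let $L\subseteq T$ be the free Lie algebra. We grade $T$ by the free abelian group on $\epsilon_1,\epsilon_2,\ldots$, giving $x_a$ the {\em weight} $\epsilon_a$. A weight $\omega=\sum\omega_a\epsilon_a$ has {\em value} $|\omega|=\sum a\omega_a$ and {\em degree} $\ell(\omega)=\sum\omega_a$. We identify a partition $\lambda$ having $\lambda_a$ parts equal to $a$ with the weight $\sum\lambda_a\epsilon_a$. If $M$ is graded by weights, then $M[\omega]$ is its component of weight $\omega$ and $M_m$ its component of value $m$. Infinite sums such as $X=x_1+x_2+\cdots$ are taken in the completion of $T$ with respect to value.

We use three splittings $L=\fh\oplus K$ in which $\fh$ is a subalgebra. The splitting of {\em type $A$} has $\fh=0$ and $K=L$. The other two come from the involutive automorphisms of $T$ given by
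\[\tau_+(x_a)=-x_a\qquad\text{and}\qquad\tau_-(x_a)=-(-1)^ax_a.\]
We let $\fh^\pm$ be the fixed space of $\tau_\pm$ in $L$ and $K^\pm$ its $(-1)$-eigenspace. Thus $K^+$ is spanned by the Lie monomials of odd degree, and $K^-$ by those with an odd number of letters of even index. We call $\fh^+\oplus K^+$ the splitting of {\em type $B$}.

Fix a splitting and put $\Sym^\lambda K=\bigotimes_m\Sym^{\lambda_m}K_m$. We embed symmetric powers in $T$ by sending a product of $y_1,\ldots,y_r$ to $\langle y_1,\ldots,y_r\rangle=\frac1{r!}\sum_{\pi\in\sym{r}}y_{\pi(1)}\cdots y_{\pi(r)}$. The Poincar\'e--Birkhoff--Witt theorem gives
\[T=\bigoplus_\lambda P_\lambda\qquad\text{where}\qquad P_\lambda=U(\fh)\cdot\Sym^\lambda K\cong U(\fh)\otimes\Sym^\lambda K.\]
For $h\in U(\fh)$ and elements $y_j\in K$ homogeneous in value, define
\[x_{a_1}\cdots x_{a_r}\ast h\langle y_1,\ldots,y_s\rangle=h\sum_\pi y_{\pi(1)}\cdots y_{\pi(r)},\]
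the sum being over the bijections $\pi:\{1,\ldots,r\}\to\{1,\ldots,s\}$ such that $y_{\pi(j)}$ has value $a_j$ for all $j$. This extends to a bilinear product on $T$, which we write $\ast_\pm$ for the splittings $\fh^\pm\oplus K^\pm$. The map $g\mapsto f\ast g$ preserves weights. For a series $y=\sum y_a$ with $y_a\in K_a$ we have
\begin{equation}\label{Substitution}
f\ast he^y=h\,f(y),
\end{equation}
where $f(y)$ is the result of substituting $y_a$ for each $x_a$ in $f$.

Let $e_\lambda$ be the component of weight $\lambda$ of $e^X$. The definition shows that $g\mapsto e_\lambda\ast g$ is the projection onto $P_\lambda$. In types $A$ and $B$ we have $V\subseteq K$, so \eqref{Substitution} shows that $f\mapsto f\ast e_\mu$ is the projection onto $T[\mu]$. In these two types, therefore,
\begin{equation}\label{Peirce}
e_\lambda\ast T\ast e_\mu=P_\lambda[\mu].
\end{equation}
This space is $ke_\lambda$ if $\mu=\lambda$. Otherwise it vanishes unless $\ell(\mu)>\ell(\lambda)$.

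\section{Faces and substitution}\label{FaceSection}
By a theorem of Bidigare \cite{bidigare} (see also \cite{saliola}), the algebra $A(W)$ of $W$-invariants in the algebra of the face monoid of the reflection arrangement is isomorphic to $\Sigma(W)^{\mathsf{op}}$. We work with right $A(W)$-modules, and an arrow from $\lambda$ to $\mu$ lies in $e_\lambda A(W)e_\mu$. Our arrows are thus opposite to those drawn in \cite{bp}.

We now describe $A(W)$ by substitution. In type $A$ the description is known in several forms \cite{gr,bl,klt}, and it is the product of forests in \cite{bp} taken modulo the Lie identities. In type $B$ it is close to \cite{bergeron,bishop}. A different multiplication rule in type $D$ is given in \cite{bvw}. One calculation covers all three types.

A face for $\sym{n}$ is an ordered set partition of $\{1,\ldots,n\}$. The product $FG$ replaces each block of $F$ by its nonempty intersections with the blocks of $G$, in order. A face for $B_n$ is an ordered set partition $(F_{-r},\ldots,F_0,\ldots,F_r)$ of $\{\pm1,\ldots,\pm n\}$ with $F_{-j}=-F_j$, in which only $F_0$ may be empty. The product is the same. In both cases let $\xi_I$ be the sum of the faces with $(|F_1|,\ldots,|F_r|)=I$. These sums form a basis of $A(W)$.

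Let $\widetilde A$ be the algebra of $D_n$-invariants in the face algebra of $B_n$. A $B_n$-orbit of faces with $F_0\ne\emptyset$ is a single $D_n$-orbit. An orbit with $F_0=\emptyset$ splits in two according to $\sgn F$, the product of the signs of the elements of $F_{>0}=F_1\cup\cdots\cup F_r$. Hence $\widetilde A=A^+\oplus A^-$, where $A^+=A(B_n)$ and $A^-$ has the basis $\eta_I=\sum\sgn(F)F$ indexed by the compositions $I$ of $n$, the sum being over the faces in $\xi_I$.

\begin{proposition}\label{Model}\leavevmode
\begin{enumerate}
\item $A(\sym{n})$ is isomorphic to $T_n$ with the product $\ast$ of type $A$.
\item One can identify $A^+$ with $T/T_{>n}$ and $A^-$ with $T_n$ so that the product of $f\in A^\delta$ and $g\in A^\varepsilon$ is $f\ast_\varepsilon g\in A^{\delta\varepsilon}$. In particular $A(B_n)$ is $T/T_{>n}$ with the product of type $B$.
\item For $n\ge2$ the algebra $A(D_n)$ is the quotient of $A^+\oplus A^-$ by $T_{n-1}\oplus x_1T_{n-1}$.
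\end{enumerate}
\end{proposition}

\begin{proof}
Put $\sigma=e^X$ for (1) and $\sigma=e^{2X}$ for (2) and (3). The components $\sigma_1,\sigma_2,\ldots$ of $\sigma$ generate $T$ freely, so the products $\sigma^I=\sigma_{I_1}\cdots\sigma_{I_r}$ form a basis. For scalars $u_1,\ldots,u_l$ put
\[g=\sigma(u_1)\cdots\sigma(u_l)\qquad\text{where}\qquad\sigma(z)=\sum_az^a\sigma_a.\]
Then $g$ is the exponential of a Lie series. Let $\xi(u)$ and $\eta(u)$ be the sums of $u_1^{J_1}\cdots u_l^{J_l}\xi_J$ and of $u_1^{J_1}\cdots u_l^{J_l}\eta_J$ over all possible sequences $J$ of $l$ nonnegative integers, zero entries being ignored in the subscripts. Such elements span the algebras in question. We regard them as weighted sums of faces $G$ with empty blocks allowed. If the sizes of all the intersections $F_j\cap G_t$ are prescribed, then $(F,G)\mapsto FG$ is a bijection onto one orbit of $\sym{n}$ or $B_n$. So we can multiply by keeping track of these sizes.

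(1) Identify $\xi_I$ with $\sigma^I$. Then $\xi(u)$ is the component of value $n$ of $g$. Write $g=e^y$, so that the substitution $f\mapsto f(y)$ sends $\sigma$ to $g$. Since $G$ cuts each block of $F$ into $l$ pieces, $\xi_I\xi(u)=\sigma^I(y)$. This is $\sigma^I\ast g$ by \eqref{Substitution}.

(2) We first observe that for $\tau=\tau_\pm$ any exponential $v$ of a Lie series factors as
\begin{equation}\label{Polar}
v=he^y\qquad\text{with}\qquad e^{2y}=\tau(v)^{-1}v,
\end{equation}
where $y$ is a series in $K^\pm$ and $h$ is the exponential of a series in $\fh^\pm$. Indeed $\tau$ inverts $\tau(v)^{-1}v$, so $\tau(y)=-y$, and then $\tau$ fixes $ve^{-y}$.

Identify $\xi_I$ with $e^X\sigma^I\in T/T_{>n}$ and $\eta_I$ with $\sigma^I\in T_n$. Then $\xi(u)=e^Xg$, and $\eta(u)$ is the component of value $n$ of $g$. The blocks of $FG$ to the right of the middle are $F_0\cap G_1,\ldots,F_0\cap G_l$, followed by $F_j\cap G_{-l},\ldots,F_j\cap G_l$ for $j=1,2,\ldots$. Let $\phi$ be the value-preserving endomorphism of $T$ with
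\[\phi(\sigma)=\sigma(u_l)\cdots\sigma(u_1)\,\sigma\,\sigma(u_1)\cdots\sigma(u_l)=\tau_+(e^Xg)^{-1}e^Xg.\]
Since $\sgn FG=\sgn F$ when $F_0=\emptyset$, we obtain
\[\xi_I\xi(u)=e^Xg\,\phi(\sigma^I)\in A^+\qquad\text{and}\qquad\eta_I\xi(u)=\phi(\sigma^I)\in A^-.\]
Factor $e^Xg=he^y$ as in \eqref{Polar}. Then $\phi(X)=y$. Modulo $T_{>n}$, both products equal $h\,\phi(e^X\sigma^I)=e^X\sigma^I\ast_+e^Xg$, as required.

If $G_0=\emptyset$ then $\sgn G=(-1)^c\sgn FG$, where $c$ is the number of elements of $F_{>0}$ outside $G_{>0}$. So let $\psi$ be the value-preserving endomorphism with
\[\psi(\sigma)=\sigma(-u_l)\cdots\sigma(-u_1)\,\sigma(u_1)\cdots\sigma(u_l)=\tau_-(g)^{-1}g.\]
Then $\xi_I\eta(u)\in A^-$ and $\eta_I\eta(u)\in A^+$ are both given by the component of value $n$ of $g\,\psi(\sigma^I)$. Factoring $g=he^y$ with respect to $\tau_-$ gives $\psi(X)=y$. Therefore $g\,\psi(\sigma^I)=h\,\psi(e^X\sigma^I)=e^X\sigma^I\ast_-g$.

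(3) Forgetting the coordinate hyperplanes is an equivariant homomorphism from the face monoid of $B_n$ onto that of $D_n$. It forgets the comparison of $a$ with $-a$, which can be recovered unless no third element lies weakly between them. So it identifies exactly the triples of faces whose middle portions are
\[(\{\pm a\}),\qquad(\{-a\},\emptyset,\{a\}),\qquad(\{a\},\emptyset,\{-a\})\]
and which agree elsewhere. Taking invariants is exact. Thus $\widetilde A$ maps onto $A(D_n)$ with kernel spanned by the elements $\xi_{1I}-2\xi_I$ and $\eta_{1I}$ for the compositions $I$ of $n-1$. As $\sigma_1=2x_1$, these are $-2\sigma^I\in A^+$ and $2x_1\sigma^I\in A^-$.
\end{proof}

From here to the end of \S\ref{PatternSection} we use the splitting of type $A$ or $B$. We put $\kappa=1$ in type $A$ and $\kappa=2$ in type $B$. By \eqref{Peirce} the $e_\lambda$ with $|\lambda|=n$, respectively $|\lambda|\le n$, are a complete set of primitive orthogonal idempotents of $A(W)$.

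\section{Derivations}\label{DerivationSection}
Write $K_m=kx_m\oplus E_m$ where $E_m=K_m\cap[L,L]$. Only letters of index less than $m$ occur in $E_m$ or in $\fh_m$. For $y\in E_m$ let $y\partial_m$ be the derivation of $T$ that sends $x_m$ to $y$ and kills the other letters. We give $\partial_m$ the weight $-\epsilon_m$ and put
\[\fa_m=E_m\partial_m,\qquad\fu_m=\fa_1\oplus\cdots\oplus\fa_m,\qquad\fu=\bigcup_m\fu_m.\]
Then $\fu_m$ is a Lie algebra with abelian ideal $\fa_m$, and $[D,y\partial_m]=D(y)\partial_m$ for $D\in\fu_{m-1}$. These derivations preserve every $K_d$ and every $\fh_d$.

Let $\fg=\fu\ltimes\fh$. It acts on $T$ and on each $P_\lambda$, with $\fh$ acting by left multiplication. From the definition of $\ast$ we have
\begin{equation}\label{Commute}
D(f\ast g)=f\ast Dg\qquad\text{for all $D\in\fg$.}
\end{equation}
All our modules are graded by weights, and $k_\omega$ is the trivial module of weight $\omega$. Homology is computed by the Chevalley--Eilenberg complex $\bigwedge\fg\otimes M$.

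By a {\em monomial} of $\fg$ we mean a Lie monomial in $\fh$, or a derivation $y\partial_m$ with $y$ a Lie monomial. Any weight can be written as
\begin{equation}\label{Reduced}
\omega=\epsilon_{b_1}+\cdots+\epsilon_{b_s}-\epsilon_{c_1}-\cdots-\epsilon_{c_r}\qquad\text{with $b_j\ne c_l$ for all $j,l$.}
\end{equation}

\begin{lemma}\label{Forest}
Suppose that a wedge of $i$ monomials has weight \eqref{Reduced}. Then $r\le i$. To each occurrence of $x_a$ or $\partial_a$ in the wedge one can attach a set $J\subseteq\{1,\ldots,s\}$ with $a=b_J$, so that in every factor $y\partial_m$ the set of $\partial_m$ is the disjoint union of the sets of the letters of $y$.
\end{lemma}

\begin{proof}
Each monomial contains at most one symbol $\partial$, so $r\le i$. For every $a$, match as many occurrences of $x_a$ as possible with occurrences of $\partial_a$. The unmatched letters are $x_{b_1},\ldots,x_{b_s}$. Regard $y\partial_m$ as a tree with root $\partial_m$ and graft each matched root onto its partner. Indices decrease from a root to its leaves, so no cycle arises and we obtain a forest. Attach to each occurrence the set of unmatched letters at or below it.
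\end{proof}

The next lemma is a weak form of Kostant's theorem \cite{kostant} for an abelian nilradical. We include its short proof.

\begin{lemma}\label{OneStep}
The following hold as $\fu_{m-1}$-modules.
\begin{enumerate}
\item $H_j(\fa_m,K_m^{\otimes p})$ is a direct summand of a direct sum of modules $k_{(p-q)\epsilon_m}\otimes E_m^{\otimes q}$ in which $q\le p+j$, and $q<p$ if $j=0<p$. The number of these modules is bounded in terms of $p$ and $j$.
\item $H_0(\fa_m,\Sym^pK_m)=kx_m^p$. For $j\ge1$ the module $H_j(\fa_m,\Sym^pK_m)$ is a direct summand of $k_{-j\epsilon_m}\otimes E_m^{\otimes(p+j)}$, and for $j=1$ it is $k_{-\epsilon_m}\otimes\Sym^{p+1}E_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E_m$. The algebra $\fu_{m-1}$ acts on the complexes through $\mathfrak{gl}(E)$, and the complexes split according to the total number $q$ of factors from $E$. The coefficient of $\epsilon_m$ on the $q$th piece is $p-q$.

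In (1) the $q$th piece has the form $C\otimes_{\sym{q}}E^{\otimes q}$ for a finite-dimensional complex $C$ of $\sym{q}$-modules that depends only on $p$ and $q$. Its homology is therefore a summand of $H(C)\otimes E^{\otimes q}$. Chains of degree $j$ have $q\le p+j$. If $p>0$ then every element of $E^{\otimes p}$ is a boundary, because $y_1\otimes\cdots\otimes y_p=y_1\partial_m(x_m\otimes y_2\otimes\cdots\otimes y_p)$.

In (2) the $q$th piece is, up to nonzero scalars in the differentials, the Koszul complex with terms $\bigwedge^jE\otimes\Sym^{q-j}E$, truncated to $j\ge q-p$. The full Koszul complex is exact for $q>0$. So there is homology only for $q=0$, and for $q>p$ in degree $j=q-p$. In the latter case it is the cokernel of $\bigwedge^{j+1}E\otimes\Sym^{p-1}E\to\bigwedge^jE\otimes\Sym^pE$, which is $\Sym^{p+1}E$ when $j=1$.
\end{proof}

We can now pass from the descent algebra to $\fg$. The statement is modeled on Woodcock's comparison theorem for Borel--Schur algebras; see \cite[\S5]{dsy}.

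\begin{proposition}\label{ExtHomology}
For all vertices $\lambda,\mu$ we have $\dim\Ext^i(S_\lambda,S_\mu)=\dim H_i(\fg)[\mu-\lambda]$.
\end{proposition}

\begin{proof}
Let $\nu$ be a partition. We claim that $H_j(\fg,P_\nu)[\mu]$ vanishes unless $j=0$ and $\mu=\nu$, when it is the line spanned by $e_\nu$. As $P_\nu$ is free over $U(\fh)$, we have $H_j(\fg,P_\nu)=H_j(\fu,\Sym^\nu K)$. Homology commutes with direct limits, so it suffices to treat $\fu_m$ for $m$ at least the largest part of $\nu$. We use induction on $m$, the case $m=0$ being trivial. Let $\nu'$ consist of the parts of $\nu$ less than $m$. The Hochschild--Serre spectral sequence has the terms
\[H_a\bigl(\fu_{m-1},\,H_j(\fa_m,\Sym^{\nu_m}K_m)\otimes\Sym^{\nu'}K\bigr).\]
By Lemma~\ref{OneStep}(2), the weights of a term with $j\ge1$ have coefficient $-j$ at $\epsilon_m$, so none of them is a partition. The terms with $j=0$ are $kx_m^{\nu_m}\otimes H_a(\fu_{m-1},\Sym^{\nu'}K)$. The claim follows.

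Let $R_\bullet$ be the minimal projective resolution of $S_\lambda$. Its terms are sums of modules $e_\nu A(W)$. This module is $P_\nu$ in type $A$, and $P_\nu$ modulo its components of value greater than $n$ in type $B$. The truncation does not affect homology in weight $\mu$, since $|\mu|\le n$ and the weights of $\fg$ have nonnegative value. The differentials of $R_\bullet$ are matrices of left multiplications. By \eqref{Commute}, then, $R_\bullet$ is a resolution of $k_\lambda$ by $\fg$-modules. By the claim, $H_i(\fg,k_\lambda)[\mu]$ is the $i$th homology of the complex $H_0(\fg,R_\bullet)[\mu]=(R_\bullet/\rad R_\bullet)e_\mu$. The differentials of this complex vanish by minimality.
\end{proof}

\section{The periodic resolution}\label{ResolutionSection}
Lemma~\ref{OneStep} trades copies of $K_m$ for copies of $E_m$. To continue we must resolve $E_m$ by modules involving only smaller values. We use the periodic complex that computes the cyclic homology of a tensor algebra \cite{lq}, split according to symmetric powers of $L$. This splitting is an instance of the Lie--Hodge decomposition \cite{brz}. We construct what we need directly, in order to see the action of $\fu$.

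Let $\Omega$ be spanned by bilinear symbols $\{f,g\}$ for $f,g\in T$, subject to
\[\{fg,h\}=\{f,gh\}+\{g,hf\}.\]
The map $V\otimes T\to\Omega$ given by $x\otimes h\mapsto\{x,h\}$ is bijective. Its inverse sends $\{z_1\cdots z_d,h\}$, for letters $z_j$, to $\sum_jz_j\otimes z_{j+1}\cdots z_d\,h\,z_1\cdots z_{j-1}$. Derivations of $T$ act on $\Omega$ and commute with the maps
\[\mathsf{b}:\Omega\to T_{>0},\quad\mathsf{b}\{f,g\}=fg-gf,\qquad\qquad\mathsf{B}:T_{>0}\to\Omega,\quad\mathsf{B}f=\{f,1\}.\]
Identify $\Omega$ with $T_{>0}$ as a vector space by $\{x,h\}\mapsto xh$. On words of degree $d$ we then have $\mathsf{b}=1-\rho$ and $\mathsf{B}=1+\rho+\cdots+\rho^{d-1}$, where $\rho$ is cyclic rotation. Since $k$ has characteristic zero, the kernel of each of the two maps is the image of the other.

Put $\Omega^r=\{V,\Sym^rL\}$, so that $\Omega=\bigoplus_{r\ge0}\Omega^r$. The defining relation gives
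\begin{equation}\label{Bracket}
\{[y,y'],h\}=\{y,[y',h]\}-\{y',[y,h]\}.
\end{equation}
As $[L,\Sym^rL]\subseteq\Sym^rL$, it follows that $\Omega^r=\{L,\Sym^rL\}$. Hence $\Omega^r$ is a $\fu$-submodule, and $\mathsf{b}$ maps it to $\Sym^rL$. The powers $y^{r+1}$ with $y\in L$ span $\Sym^{r+1}L$, and $\mathsf{B}y^{r+1}=(r+1)\{y,y^r\}$ lies in $\Omega^r$. Finally $\mathsf{b}\,\Omega^1=[L,L]$. We have proved the following.

\begin{proposition}\label{Periodic}
There is a weight-preserving exact sequence of $\fu$-modules
\[\cdots\to\Omega^3\xrightarrow{\mathsf{b}}\Sym^3L\xrightarrow{\mathsf{B}}\Omega^2\xrightarrow{\mathsf{b}}\Sym^2L\xrightarrow{\mathsf{B}}\Omega^1\xrightarrow{\mathsf{b}}[L,L]\to0.\]
\end{proposition}

For $D\in\fu$ the Lie polynomial $Dx_a$ involves only letters of index less than $a$. So by \eqref{Bracket} the subspaces $\sum_{c\le a}\{x_c,\Sym^rL\}$ form a filtration of $\Omega^r$ by submodules, with quotients
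\begin{equation}\label{Quotients}
k_{\epsilon_a}\otimes\Sym^rL\qquad\text{for $a=1,2,\ldots$.}
\end{equation}

A {\em standard module} is a tensor product $M=k_\omega\otimes Z_1\otimes\cdots\otimes Z_N$ in which each $Z_l$ is some $K_d$ or, in type $B$, some $\fh_d$. Its {\em size} is $N$. Its {\em level} is the largest $d$ that occurs, or zero if $N=0$. Its {\em base degree} $\ell_0(M)$ is $\ell(\omega)$, plus one for each factor $K_d$, plus two for each factor $\fh_d$. A module is {\em built from} a finite list of standard modules if it has a filtration whose associated graded module is a direct summand of their sum.

\begin{lemma}\label{Resolve}
Let $Z=E_m$ and $e=1+\kappa$, or let $Z=\fh_m$ and $e=2$. Then $Z$ has a finite resolution whose term in degree $s$ is built from standard modules of level less than $m$, size $1+\lceil s/2\rceil$ and base degree at most $e+\kappa s$. In type $A$ the base degree is $2+\lfloor s/2\rfloor$, and for given $s$ each sequence $Z_1,\ldots,Z_N$ occurs at most once.
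\end{lemma}

\begin{proof}
Take the component of value $m$ of the sequence in Proposition~\ref{Periodic}. In type $B$ take further its part of odd degree for $E_m$, or of even degree for $\fh_m$. The term in degree $s$ comes from $\Omega^r$ for even $s$ and from $\Sym^rL$ for odd $s$, where $r=1+\lceil s/2\rceil$. Now apply \eqref{Quotients}, regard $\Sym^rL$ as a summand of $L^{\otimes r}$, and expand $L$ as the sum of the $K_d$ and $\fh_d$. Every factor has value less than $m$, since it is accompanied by another factor or by $k_{\epsilon_a}$. The index $a$ is determined by the values of the factors.

In type $A$ the base degree is $r+1$ for even $s$ and $r$ for odd $s$. In type $B$ with $s=0$, parity forces the modules to be $k_{\epsilon_a}\otimes\fh_{m-a}$ for $E_m$ and $k_{\epsilon_a}\otimes K_{m-a}$ for $\fh_m$, and these have base degree $e$. In type $B$ with $s\ge1$ the base degree is at most $2r+1$ for even $s$ and $2r$ for odd $s$. Either bound equals $s+3$, which is at most $2+2s$.
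\end{proof}

\section{Proof of the bound}\label{BoundSection}
We first describe how the letter $x_m$ is eliminated. Let $M$ be a standard module of size $N$ and level at most $m$, and let $p$ be the number of its factors $K_m$. The ideal $\fa_m$ acts trivially on all the other factors. Apply the Hochschild--Serre spectral sequence for $\fa_m$ and Lemma~\ref{OneStep}(1). This uses $j$ homological degrees and replaces $K_m^{\otimes p}$ by $k_{(p-q)\epsilon_m}\otimes E_m^{\otimes q}$. Next replace every factor $E_m$ or $\fh_m$ by its resolution from Lemma~\ref{Resolve}, and let $s$ be the degree in the tensor product of these resolutions. The spectral sequence of this resolution gives, in each weight separately,
\begin{equation}\label{Reduction}
\dim H_i(\fu_m,M)\le\sum\dim H_{i-j-s}(\fu_{m-1},M').
\end{equation}
The sum runs over all $j,q,s$ with $j+s\le i$ and over the resulting standard modules $M'$, counted with multiplicity. Each $M'$ has level less than $m$ and size $N-p+q+t$ for some $0\le t\le s$. Adding up base degrees gives
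\begin{equation}\label{Base}
\ell_0(M')\le\ell_0(M)-p+(p-q)+q(1+\kappa)+\kappa s=\ell_0(M)+\kappa(q+s).
\end{equation}

To control the total increase in degree we introduce the function
\[\Phi(N,i)=(N+i)^2-\binom{N+1}2\qquad\text{for $N,i\ge0$.}\]
Whenever all the arguments are nonnegative we have
\begin{align}
\Phi(N,i)-\Phi(N+1,i-1)&=N+1,\label{StepA}\\
\Phi(N,i)-\Phi(N,i-1)&=2N+2i-1\ge N+1,\label{StepB}\\
\Phi(N,i)-\Phi(N-1,i)&=N+2i-1\ge N-1\ge0.\label{StepC}
\end{align}

\begin{proposition}\label{Regularity}
If $M$ is standard of size $N$ and level at most $m$, then every weight of $H_i(\fu_m,M)$ has degree at most $\ell_0(M)+\kappa\Phi(N,i)$.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=0$ then $M=k_\omega$ and there is nothing to prove. Otherwise put $N'=N-p+q$. By \eqref{Reduction} and \eqref{Base} it suffices to show that
\begin{align}
q+\Phi(N',i-j)&\le\Phi(N,i),\label{First}\\
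s+\Phi(N'+t,i-j-s)&\le\Phi(N',i-j).\label{Second}
\end{align}
Inequality \eqref{Second} follows from $t$ steps \eqref{StepA} and $s-t$ steps \eqref{StepB}, each of which lowers $\Phi$ by at least one.

For \eqref{First} recall that $p\le N$ and $q\le p+j$, and that no step raises $\Phi$. If $q>p$ we take $q-p$ steps \eqref{StepA} followed by $p+j-q$ steps \eqref{StepB}. The last step \eqref{StepA} lowers $\Phi$ by $N'\ge q$. If $q<p$ we take $p-q$ steps \eqref{StepC} followed by $j$ steps \eqref{StepB}. The first step lowers $\Phi$ by at least $N-1\ge q$. If $q=p$ we take $j$ steps \eqref{StepB}. In this case either $q=0$, or $j\ge1$ by Lemma~\ref{OneStep}(1) and the first step lowers $\Phi$ by more than $N\ge q$.
\end{proof}

For symmetric powers the estimate can be improved by one.

\begin{lemma}\label{Strict}
In type $A$ let $\nu$ be a partition with $N$ parts, all at most $m$, and suppose that $N+i\ge2$. Then every weight of $H_i(\fu_m,\Sym^\nu L)$ has degree less than $N+\Phi(N,i)$.
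\end{lemma}

\begin{proof}
For $m=0$ we have $N=0$ and $i\ge2$, so the homology vanishes. For $m>0$ we repeat the reduction with $p=\nu_m$, using Lemma~\ref{OneStep}(2). Thus $q=0$ if $j=0$, and $q=p+j$ otherwise. By Proposition~\ref{Regularity} we need only consider terms for which both \eqref{Base} and \eqref{First} are equalities.

If $j=0<p$ then \eqref{First} is strict by \eqref{StepC}, since $N+2i-1>0$. If $j\ge2$, or if $j=1$ and $N>p$, then it is strict by \eqref{StepA}. If $j=p=0$ the inductive hypothesis applies directly. There remains the case $j=1$ and $N=p$, in which the coefficient module is $k_{-\epsilon_m}\otimes\Sym^{N+1}E_m$. Resolve $\Sym^{N+1}E_m$ by the $\sym{N+1}$-invariants in the $(N+1)$st tensor power of the resolution of $E_m$. For $s\ge1$ inequality \eqref{Base} is strict, by the last sentence of Lemma~\ref{Resolve}.

The term for $s=0$ is $\Sym^{N+1}(\Omega^1_m)$. By \eqref{Quotients} the module $\Omega^1_m$ has a filtration with quotients $k_{\epsilon_a}\otimes L_{m-a}$, and the values $m-a$ are distinct. So this term has a filtration with quotients $k_\omega\otimes\Sym^{\pi}L$ where $\ell(\omega)=\ell(\pi)=N+1$. By induction its contributions have degree less than $-1+2(N+1)+\Phi(N+1,i-1)=N+\Phi(N,i)$.
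\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bound}]
Suppose that $\Ext^i(S_\lambda,S_\mu)\ne0$ and put $\omega=\mu-\lambda$. Then $H_i(\fg)[\omega]\ne0$ by Proposition~\ref{ExtHomology}. Every monomial of $\fg$ has degree at least $\kappa$, so $\ell(\omega)\ge\kappa i$. By Lemma~\ref{Forest} no index greater than $n$ occurs in weight $\omega$, so we may replace $\fu$ by $\fu_n$.

In type $A$, Proposition~\ref{Regularity} with $M=k$ gives $\ell(\omega)\le i^2$, and Lemma~\ref{Strict} makes the inequality strict for $i\ge2$. In type $B$, filter the complex by the number of factors from $\fh$. We find that $\omega$ occurs in $H_{i-N}(\fu_n,\bigwedge^N\fh)$ for some $N\le i$. Since $|\omega|\le n$, it occurs in $H_{i-N}(\fu_n,\fh_{d_1}\otimes\cdots\otimes\fh_{d_N})$ for some $d_1,\ldots,d_N\le n$. Therefore
\[\ell(\omega)\le2N+2\Phi(N,i-N)=2i^2-N(N-1)\le2i^2.\]
The case $i=1$ shows that every arrow raises the number of parts by $\kappa$. Hence all paths from $\lambda$ to $\mu$ have length $\ell(\omega)/\kappa$, and the bounds follow.

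For the last assertion we use one of Kostant's cycles \cite{kostant}. Put $\chi(\omega)=\sum_{a\ge2}\omega_a$. Then $\chi\ge0$ on the weights of $\fg$, and the part of $\fg$ on which $\chi=0$ has the basis
\[z_{a,b}=\bigl((\ad x_1)^{a-b}x_b\bigr)\partial_a\qquad\text{where $a>b\ge2$ and $\kappa$ divides $a-b$.}\]
Take $a=\kappa i+2$. There are exactly $i$ elements $z_{a,b}$ with this $a$, and their degrees are $\kappa,2\kappa,\ldots,i\kappa$. Let $\omega$ be the weight of their wedge. Since $\chi(\omega)=0$ and $\omega_a=-i$, any nonzero wedge of monomials of weight $\omega$ contains all of them. Comparing degrees shows that it has no other factor. So the complex is one-dimensional in weight $\omega$, and $H_i(\fg)[\omega]\ne0$. For $n\ge ia$ take $\lambda=a^i1^{n-ia}$ and $\mu=\lambda+\omega$. This gives an $i$-syzygy of length $i(i+1)/2$.
\end{proof}

\section{Patterns and Betti numbers}\label{PatternSection}
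The bound leaves only finitely many patterns in each degree. It remains to see that the pattern determines the homology, and to count.

\begin{proof}[Proof of Theorem~\ref{Families}]
(1) Let $\omega$ and $\omega'$ be the differences of two pairs with the same pattern, written as in \eqref{Reduced}. Then $b_J\mapsto b'_J$ is a well-defined bijection between their sets of subset sums. Renaming indices along it respects brackets of Lie polynomials and of derivations, and it preserves degrees. By Lemma~\ref{Forest} a wedge of monomials of weight $\omega$ involves only these indices. The same lemma shows that each of its factors $y\partial_m$ is renamed to a derivation that still preserves value. So the renamed wedge lies in $\bigwedge\fg$, and its weight is $\omega'$. By symmetry the complexes in weights $\omega$ and $\omega'$ are isomorphic, and Proposition~\ref{ExtHomology} gives the first assertion. If $H_i(\fg)[\omega]\ne0$ then $r\le i$ by Lemma~\ref{Forest} and $s\le i+\kappa i^2$ by Theorem~\ref{Bound}. There are only finitely many such patterns.

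(2) Let $r_i(m)$ be the sum of $\dim H_i(\fg)[\omega]$ over the weights \eqref{Reduced} with $b_1+\cdots+b_s=m$. A pair $(\lambda,\mu)$ is determined by its difference and its common parts, and $|\lambda|\le|\mu|$ for all pairs that contribute. Hence
\begin{equation}\label{Series}
\sum_n\beta_i(n)z^n=\frac{\sum_mr_i(m)z^m}{(1-z)^{\kappa-1}\prod_{a\ge1}(1-z^a)}.
\end{equation}
Fix a pattern that contributes, and prescribe in addition the signs of all the differences $b_J-b_{J'}$. Each $c_l$ is one of the sums $b_J$, by Lemma~\ref{Forest}. So the possible vectors $(b_1,\ldots,b_s)$ are the lattice points of a relatively open rational cone in the positive orthant. These have a rational generating function \cite[\S4.5]{stanley}. By (1) the numerator in \eqref{Series} is a finite linear combination of such functions.

(3) We show that $R(m)=\sum_{v\le m}r_i(v)$ has exact order $m^{2i}$. For the lower bound choose $b_1,\ldots,b_{2i}$ with sum at most $m$ and with all subset sums distinct, and put $c_l=b_{2l-1}+b_{2l}$ for $1\le l\le i$. The number of resulting weights $\omega$ has order $m^{2i}$. Such a weight has degree $i$, and a wedge of this weight has at least $i$ factors. It therefore has exactly $i$ factors, each of degree one, and these must be the derivations $[x_{b_{2l-1}},x_{b_{2l}}]\partial_{c_l}$. So $H_i(\fg)[\omega]$ is one-dimensional.

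For the upper bound, Lemma~\ref{Forest} gives $R(m)\le\dim H_i(\fu_m)$. Start with $M=k$ and apply \eqref{Reduction} at the levels $m,m-1,\ldots,1$. This bounds $\dim H_i(\fu_m)$ by the number of sequences of choices that end in homological degree zero. Call a level {\em active} in such a sequence if $p+j>0$ there. At any other level nothing changes.

Consider the size plus twice the remaining homological degree. It starts at $2i$, and at an active level it changes by $(q-p-2j)+(t-2s)$, which is negative by Lemma~\ref{OneStep}(1). So there are at most $2i$ active levels, and $p,q,j,s$ are bounded in terms of $i$. Moreover, if a factor $L_d$ ever appears then level $d$ is active. By Lemmas~\ref{OneStep}(1) and~\ref{Resolve}, the number of sequences with a given set of active levels is thus bounded in terms of $i$. Hence $R(m)=O(m^{2i})$.

Finally, $\beta_i(n)=\sum_mr_i(m)\mathsf{p}(n-m)$ by \eqref{Series}. The formula $\mathsf{p}(n)\sim e^{\pi\sqrt{2n/3}}/(4n\sqrt3)$ of Hardy and Ramanujan \cite{hr} provides constants $c,C>0$ such that $\mathsf{p}(n-m)/\mathsf{p}(n)$ is at least $c$ for $m\le\sqrt n$ and at most $Ce^{-cm/\sqrt n}$ for all $m\le n$. Therefore
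\[cR(\sqrt n)\le\frac{\beta_i(n)}{\mathsf{p}(n)}\le C\sum_{l\ge0}e^{-cl}R\bigl((l+1)\sqrt n\bigr),\]
and both sides have order $n^i$.
\end{proof}

\section{The relations in type $D$}\label{DSection}
In this section $A=A(D_n)$. Let $\lambda$ be a partition of $n$ and consider $e_\lambda\in A^+$. Left multiplication by $e_\lambda$ kills the ideal in Proposition~\ref{Model}(3). Indeed $e_\lambda\ast_\pm f=0$ for $f\in T_{n-1}$, and $e_\lambda\ast_-x_1f=x_1(e_\lambda\ast_-f)$ because $x_1\in\fh^-$. Hence
\begin{equation}\label{DProjective}
e_\lambda A=\Sym^\lambda K^+\oplus\Sym^\lambda K^-,
\end{equation}
and $e_\lambda Ae_\mu$ is the component of weight $\mu$.

Suppose that $\lambda$ has an odd part. Then so does every weight of \eqref{DProjective}. Since $x_a\notin K^-$ for odd $a$, we have $e_\lambda Ae_\lambda=k$, and all the other weights have larger degree. So the partitions of $n$ with an odd part are vertices of the quiver, and a path that starts among them stays among them.

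We shall need only parts of size at most five. With $t=\ad x_1$ and $w=t^2x_2$, the spaces $K_m^\pm$ have the following bases.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
m&1&2&3&4&5\\\hline
K_m^+&x_1&x_2&x_3&x_4,\ w&x_5,\ t^2x_3,\ [x_2,tx_2]\\
K_m^-&\text{none}&x_2&tx_2&x_4,\ w&tx_4,\ tw,\ [x_2,x_3]
\end{array}\]
We write $K_4$ for $K_4^+=K_4^-$.

\begin{proof}[Proof of Theorem~\ref{TypeD}]
As $n\ge11$ we can write $n=4p+5+|\pi|$ with $p\ge1$, where $\pi$ is one of the partitions $\emptyset$, $2$, $3$, $32$. Let $\bar\pi$ be obtained from $\pi$ by replacing the part $3$, if present, with the parts $2$ and $1$. Put
\[\lambda=5\,4^p\,\pi,\qquad\nu_j=4^{p+1-j}\,2^j\,1^{2j+1}\,\bar\pi\quad\text{for $0\le j\le p+1$},\qquad\mu=\nu_{p+1}.\]

We first find the vertices that can lie on a path from $\lambda$ to $\mu$. The number $\chi$ of parts greater than one does not decrease along an arrow, because a nonzero Lie monomial of value greater than one contains a letter other than $x_1$. Since $\chi(\lambda)=\chi(\mu)$, it is constant on such a path. So the entries $[x_2,tx_2]$ and $[x_2,x_3]$ of the table play no role. Without them, the weights of $\Sym^\lambda K^-$ are $\nu_0,\ldots,\nu_{p+1}$. The weights of $\Sym^\lambda K^+$ other than $\lambda$ all have both a part $1$ and a part $3$ or $5$. If $\nu$ has this property then $e_\nu A=\Sym^\nu K^+$ because $K_1^-=0$, and the table shows that the next vertex on the path has the property too. But $\mu$ does not have it. Finally
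\[e_{\nu_j}A\cong\Sym^{p+1-j}K_4\]
has the weights $\nu_j,\ldots,\nu_{p+1}$, each with multiplicity one. So only $\lambda$ and the $\nu_j$ can lie on a path from $\lambda$ to $\mu$.

Let $D=w\partial_4$ and put $\gamma_j=De_{\nu_j}\in e_{\nu_j}Ae_{\nu_{j+1}}$ for $0\le j\le p$. By \eqref{Commute} and Proposition~\ref{Model}(2), right multiplication by $\gamma_j$ acts as $D$ on the elements of weight $\nu_j$ in either summand of \eqref{DProjective}. In particular all the products $\gamma_j\gamma_{j+1}\cdots\gamma_l$ are nonzero, and the $\gamma_j$ are the only arrows among the $\nu_j$.

The parts of $\pi$ contribute a one-dimensional factor killed by $D$. Omitting it, we have
\[\bigoplus_je_\lambda Ae_{\nu_j}=tK_4\otimes\Sym^pK_4.\]
The summands have dimensions $1,2,\ldots,2,1$. Put
\[\alpha=tx_4\otimes x_4^p\qquad\text{and}\qquad\alpha'=tx_4\otimes wx_4^{p-1}-tw\otimes x_4^p,\]
of weights $\nu_0$ and $\nu_1$. Then $\alpha'$ is the product of $x_4^{p-1}$ with $tx_4\otimes w-tw\otimes x_4$, and $D$ kills the latter element. Hence $D^j\alpha'\ne0$ for $j<p$, while $D^p\alpha'=0$. The map $ty\otimes f\mapsto yf$ to $\Sym^{p+1}K_4$ commutes with $D$. It kills every $D^j\alpha'$, but no $D^j\alpha$ with $j\le p+1$. So the elements $D^j\alpha$ for $j\le p+1$ and $D^j\alpha'$ for $j<p$ form a basis. The part of the quiver between $\lambda$ and $\mu$ is therefore
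\[\xymatrix{
\lambda\ar[r]^\alpha\ar@/_1.2pc/[rr]_{\alpha'}&\nu_0\ar[r]^{\gamma_0}&\nu_1\ar[r]^{\gamma_1}&\cdots\ar[r]&\nu_p\ar[r]^{\gamma_p}&\mu
}\]
and we have
\begin{equation}\label{LongRelation}
\alpha'\gamma_1\gamma_2\cdots\gamma_p=0,
\end{equation}
while all the other paths in the diagram are linearly independent in $A$. So \eqref{LongRelation} does not follow from relations between other pairs of vertices, and $\Ext^2(S_\lambda,S_\mu)$ is one-dimensional. The two paths from $\lambda$ to $\mu$ have lengths $p+1$ and $p+2$, and $p+1\ge(n-6)/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Classification}]
The descent algebra of a direct product is the tensor product of the descent algebras of the factors. Its quiver is the Cartesian product of their quivers, and its $\Ext$ groups are given by the K\"unneth formula. So an $i$-syzygy arises from $i_l$-syzygies of the irreducible components with $\sum i_l=i$, and its length is the sum of their lengths. A $0$-syzygy has length zero.

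Assume (3), and let $C\ge8$ bound the ranks of the components of type $D$. A component not of type $A$ or $B$ has rank at most $C$, so its paths have length at most $C$. With Theorem~\ref{Bound} we see that an $i$-syzygy has length at most $\sum Ci_l^2\le Ci^2$. This proves (2), and the case $i=2$ of (2) gives (1). Conversely, suppose that $W$ has a component $D_n$ with $n\ge11$. By Theorem~\ref{TypeD} and the K\"unneth formula, every presentation has a relation between two vertices joined only by paths of length at least $(n-6)/4$. So (1) implies (3).
\end{proof}

\section{Examples}\label{ExampleSection}
To see how a pattern determines a relation in type $A$, let $a<b<c$ and put $\omega=\epsilon_a+\epsilon_b+\epsilon_c-\epsilon_{a+b+c}$. In this weight $\fg$ has dimension two, and $\bigwedge^3\fg$ vanishes. The space $\bigwedge^2\fg$ is spanned in this weight by
\[[x_a,x_b]\partial_{a+b}\wedge[x_{a+b},x_c]\partial_{a+b+c}\]
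and the two wedges obtained by rotating $a,b,c$. The displayed wedge is zero exactly when $a+b=c$, and the other two are never zero. Since $H_1(\fg)[\omega]=0$ by Theorem~\ref{Bound}, there is one relation if $a+b\ne c$ and none if $a+b=c$. This is the condition on the first family of Jacobi relations in \cite{bp}.

Bishop and Pfeiffer list eleven relations for $\sym{8}$. After the common parts of their endpoints are deleted, the following ten pairs remain, sorted by $m=b_1+\cdots+b_s$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
m&(c,\,b)\\\hline
6&(6,\,1122)\\
7&(7,\,124),\ (7,\,1123),\ (34,\,11122)\\
8&(8,\,125),\ (8,\,1133),\ (8,\,1223),\ (35,\,1124),\ (35,\,11222),\ (44,\,11123)
\end{array}\]
Each pair occurs $\mathsf{p}(8-m)$ times, as \eqref{Series} requires, so that $11=1\cdot2+3\cdot1+6\cdot1$. The pair $(44,\,11123)$ is the cycle constructed in the proof of Theorem~\ref{Bound} for $i=2$. For $i=3$ the same construction gives a syzygy of length six for $\sym{15}$, from $555$ to $111111234$.

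Finally, for $D_{17}$ the proof of Theorem~\ref{TypeD} has $p=3$ and $\pi=\emptyset$. It produces a minimal zero relation of length four, from $5\,4^3$ to $2^4\,1^9$. This is already longer than any minimal relation for a symmetric group.

\end{document}
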